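\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[On the degrees of secant varieties]{On the degrees of secant varieties of Segre, Veronese and Grassmann varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degrees of the higher secant varieties of Segre, Veronese and Grassmann varieties up to an exponentially small relative error. The order of the tensors is fixed and at least three, the dimensions are large and comparable, and the rank $r$ may be as large as a fixed fraction of the generic rank. In this range the $r$-th secant variety of $X$ has degree asymptotic to $(\deg X)^r/r!$.
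\end{abstract}

\maketitle

\section{Introduction}

For an irreducible complex variety $X\subset\BP V$ and an integer $r\ge1$, write $\s_r(X)$ for the {\it $r$-th secant variety} of $X$, the closure of the set of points $[x_1+\cdots+x_r]$ with $[x_i]\in X$. Throughout the paper
$$
D=\dim X+1,\qquad d=\deg X .
$$
Thus $\dim\s_r(X)\le rD-1$, and equality is only possible for $r\le \dim V/D$.

\smallskip

The variety $\s_r(X)$ is a linear projection of the {\it ruled join} of $r$ copies of $X$, which lies in $\BP(V^{\oplus r})$ and has degree $d^r$. The projection is invariant under permutations of the summands. So if $\dim \s_r(X)=rD-1$, then $\deg\s_r(X)\le d^r/r!$. The difference is an excess contribution, supported on the tuples with $x_1+\cdots+x_r=0$. It involves all the ways in which $r$ points of $X$ can collide or become dependent, and it has been computed in very few cases.

\medskip

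We show that for the usual varieties of rank one tensors this contribution is negligible. Let $X$ be a Segre product of $k$ copies of $\BP^{n-1}$, the Veronese variety $v_k(\BP^{n-1})$, or the Grassmannian $G(k,n)$, with $k\ge3$ fixed. Then $\dim V/D$ has order $n^{k-1}$. We prove that there is a constant $c>0$ such that, for $n$ large,
$$
(1-e^{-cn})\,\frac{d^r}{r!}\ \le\ \deg\s_r(X)\ \le\ \frac{d^r}{r!}
\qquad\text{for all } r\le c\,n^{k-1}.
$$
The full statement is Theorem \ref{main}. It also covers Segre--Veronese varieties, flag varieties, and factors of unequal but comparable dimensions. The formula is asymptotic rather than exact, and the constant $c$ is small, so ranks close to $\dim V/D$ remain open.

Earlier work is reviewed in \S\ref{known}. In \S\ref{joins} we express the degree as a Gaussian integral and deform the integrand to one for which the $r$ points are independent. This reduces the problem, for any smooth $X$, to a single tail estimate. We prove that estimate for the closed orbits in products of Schur modules in \S\ref{schur}, and deduce the theorem in \S\ref{formula}. Particular cases are written out in \S\ref{cases}.

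\medskip

These degrees matter in the numerical study of tensor rank. The degree of $\s_r(X)$ is the maximum number of paths to be tracked when membership in $\s_r(X)$ is decided by homotopy continuation. For this reason Bernardi, Daleo, Hauenstein and Mourrain \cite{BDHM} pose the problem of finding a general formula for the degrees of the secant varieties that arise in tensor decomposition. For the multiplication of $m\times m$ matrices one has $k=3$ and $n=m^2$, and the relevant ranks satisfy $r\le m^3$. All of them lie in our range once $m$ is large.

\section{Dimensions and degrees of secant varieties, the known cases}\label{known}

Dimensions are well understood in the range we consider. See \cite{AH} for Veronese varieties, \cite{Lickteig} for triple Segre products, and \cite{BC} for invariant varieties in irreducible modules.

Much less is known about degrees. For matrices of bounded rank, whether general, symmetric or skew-symmetric, there are product formulas \cite{HT}. The case of curves is classical. For $r=2$ one can use the double point formula, as Cox and Sidman \cite{CS} do for toric varieties, and in particular for Segre--Veronese varieties. Ellingsrud and Str\o mme \cite{ES} treat Veronese surfaces for small $r$. For a surface whose embedding is sufficiently ample with respect to $r$, the degree is given by Lehn's formula, proved in \cite{MOP,Voisin}. These results on surfaces rest on the smoothness of the Hilbert scheme of points, which fails in higher dimensions.

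For toric $X$, Sturmfels and Sullivant \cite{StS} bound $\deg\s_r(X)$ from below by counting sets of vertices which split into $r$ disjoint simplices of a regular triangulation. Individual degrees have been found numerically. For instance, the value $15456$ for $\s_6(Seg(\BP^3\times\BP^3\times\BP^3))$ is obtained in \cite{HIL}. We know of no earlier asymptotic formula for tensors of order at least three in which $r$ grows with the dimensions of the factors.

\medskip

Our method counts tuples $(x_1,\dots,x_r)$. To pass to points of $\s_r(X)$ we use the following theorem of Massarenti and Mella.

\begin{theorem}[\cite{MM}]\label{ident}
Let $X\subset\BP V$ be irreducible and linearly nondegenerate, with generically finite Gauss map. If $\dim\s_{r+1}(X)=(r+1)D-1$, then a general point of $\s_r(X)$ lies in the span of a unique set of $r$ points of $X$.
\end{theorem}

The hypothesis on the Gauss map holds for every smooth variety which is not a linear space \cite{Zak}.

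\section{Gaussian measures on joins}\label{joins}

In this section $X\subset\BP V$ is any smooth irreducible variety. We view degrees as volumes and follow a measure along a homotopy, in the spirit of the work of Shub and Smale on B\'ezout's theorem \cite{ShS}.

If $Y$ is an irreducible cone of dimension $p$ in a Hermitian vector space, its intersection with the ball of radius $R$ about the origin has volume $\deg Y\cdot\pi^pR^{2p}/p!$. This is a form of Wirtinger's theorem, see \cite[\S5C]{Mumford}. Hence
\begin{equation}\label{wirt}
\int_Y e^{-\|y\|^2}\,d\vol=\pi^p\deg Y .
\end{equation}
For the associated probability measure, $\|y\|^2$ has the gamma distribution $\Gamma(p)$, with density proportional to $t^{p-1}e^{-t}$. If $\xi$ has distribution $\Gamma(a)$, Chernoff's bound gives
\begin{equation}\label{gamma}
\Pr(\xi\le 2a/3)\le e^{-a/15},\quad \Pr(\xi\ge 3a/2)\le e^{-a/15},\quad \Pr(\xi\ge4a)\le e^{-a}.
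\end{equation}

Fix a Hermitian inner product on $V$, linear in the first argument. Let $\hat X\subset V$ be the cone over $X$ with the origin removed. Then $M=\hat X^r$ is a complex manifold of dimension $p=rD$. For $x=(x_1,\dots,x_r)$ we write
$$
T=x_1+\cdots+x_r,\qquad T_i=T-x_i .
$$
For $0\le s\le1$ consider the Hermitian form on $V^{\oplus r}$
$$
H_s(x)=(1-s)\sum_{i=1}^r\|x_i\|^2+s\|T\|^2 ,
$$
and put $\dot H=H_1-H_0$. The form $H_s$ is positive definite for $s<1$. Let $G_s=G_s(x)$ be the matrix of its restriction to the tangent space of $M$ at $x$, in an $H_0$-orthonormal complex basis. Let $\vol_0$ be the volume on $M$ induced by $H_0$, and define a measure $\mu_s=\mu^r_s$ on $M$ by
$$
\mu_s=\pi^{-p}\,d^{-r}\,\det(G_s)\,e^{-H_s}\,\vol_0 .
$$
When $r=1$ it does not depend on $s$, and we call it $\gamma$. Note that $\mu_0=\gamma\times\cdots\times\gamma$.

\begin{lemma}\label{mass}
For $s<1$, $\mu_s$ is a probability measure, and $H_s$ has distribution $\Gamma(p)$ with respect to it. Moreover $\mu_1(M)\le1$. If $\mu_1(M)>0$, then $\dim\s_r(X)=rD-1$ and
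$$
\mu_1(M)=\nu_r\,\deg\s_r(X)/d^r ,
$$
where $\nu_r$ is the degree of the map $x\mapsto T$ from $M$ to the cone over $\s_r(X)$.
\end{lemma}

\begin{proof}
For $s<1$, the volume induced by $H_s$ is $\det(G_s)\vol_0$. The closure of $M$ is a cone of degree $d^r$, so the first assertion follows from \eqref{wirt}. Fatou's lemma gives $\mu_1(M)\le1$. Finally, $\det G_1$ is the real Jacobian of the holomorphic map $x\mapsto T$. It vanishes identically unless this map is generically finite. In that case change variables and apply \eqref{wirt} to the cone over $\s_r(X)$.
\end{proof}

Our task is therefore to show that little mass is lost as $s$ tends to $1$. For $s<1$, let $\nabla$, $\Delta$ and $(\ ,\ )_s$ denote the gradient, the Laplacian and the scalar product of the Riemannian metric that $H_s$ induces on $M$. By a polynomial we mean one in the real coordinates.

\begin{lemma}\label{flux}
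Let $f(s,x)$ be either a polynomial, or a smooth function vanishing for $x$ outside a fixed compact subset of $M$. Then for $s<1$,
$$
\frac{d}{ds}\int f\,d\mu_s=\int\Big(\frac{\partial f}{\partial s}-\frac14(\nabla f,\nabla\dot H)_s\Big)\,d\mu_s .
$$
\end{lemma}

\begin{proof}
Since $M$ is a cone, $\nabla H_s=2x$. Put $Lu=\Delta u-(2x,\nabla u)_s$. For a polynomial $u$, Green's formula reads
\begin{equation}\label{green}
\int f\,Lu\,d\mu_s=-\int(\nabla f,\nabla u)_s\,d\mu_s .
\end{equation}
Let us check that there are no boundary terms when $f$ is a polynomial. A complex submanifold is minimal, so $\Delta u$ is the trace of the ambient Hessian of $u$ on the tangent space. Thus all the integrands are bounded by polynomials. For fixed $s<1$ the forms $H_s$ and $H_0$ are comparable, and the Gaussian factor takes care of infinity. A cutoff near $x_i=0$ at scale $\tau$ has gradient $O(\tau^{-1})$, while the set $\{\|x_i\|\le\tau\}\subset\hat X$ has volume $O(\tau^{2D})$. So its contribution tends to zero with $\tau$.

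The same description of $\Delta$ gives $\Delta\dot H=4\tr(G_s^{-1}\,\partial G_s/\partial s)$, and Euler's identity gives $(2x,\nabla\dot H)_s=4\dot H$. Therefore
$$
\frac{\partial}{\partial s}\log\big(\det(G_s)e^{-H_s}\big)=\frac14L\dot H .
$$
Now differentiate under the integral sign and use \eqref{green} with $u=\dot H$.
\end{proof}

We draw two consequences which are uniform in $s$. The second is an instance of the fact that a Duistermaat--Heckman measure \cite{DH} does not depend on the choice of an invariant metric.

\begin{corollary}\label{moments}
Let $0\le s<1$.
\begin{enumerate}
\item If $\ell$ is a complex linear form on $V^{\oplus r}$ with $|\ell|^2\le H_s$, then $\int e^{|\ell|^2/2}\,d\mu_s\le2$.
\item Let $Z$ be a Hermitian endomorphism of $V$ such that $Zy$ is tangent to $\hat X$ at $y$ for all $y\in\hat X$. Put
$$
Q_s(x)=(1-s)\sum_i\ip{Zx_i}{x_i}+s\ip{ZT}{T}.
$$
Then for every integer $q\ge0$, the moment $\int Q_s^{\,q}\,d\mu_s$ is independent of $s$.
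\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $q\ge1$ we have $L|\ell|^{2q}\le4q^2|\ell|^{2q-2}-4q|\ell|^{2q}$. By \eqref{green} with $f=1$, the left hand side has integral zero. Induction gives $\int|\ell|^{2q}\,d\mu_s\le q!$, and we sum the exponential series.

(2) Let $Z$ act diagonally on $V^{\oplus r}$. It is self-adjoint for every $H_s$, and $Q_s(x)=H_s(Zx,x)$. The ambient gradient of $Q_s$ is $2Zx$. This vector is tangent to $M$, so it equals $\nabla Q_s$. Hence $(\nabla Q_s,\nabla\dot H)_s$ is the derivative of $\dot H$ along $2Zx$, which is $4\dot H(Zx,x)=4\,\partial Q_s/\partial s$. Thus the integrand in Lemma \ref{flux} vanishes for $f=Q_s^{\,q}$.
\end{proof}

We also need two pointwise comparisons of measures. The first removes one point from the configuration, as in the cavity method of statistical mechanics \cite{Talagrand}. The second deals with the degeneration of the metric at $s=1$.

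\begin{lemma}\label{compare}
Let $r\ge2$ and $0\le s<1$.
\begin{enumerate}
\item $\mu^r_s\le e^{2s|\ip{T_r}{x_r}|}\,(\mu^{r-1}_s\times\gamma)$.
\item Let $t=s/(1+1/p)$. On the set $\{H_0\le2p\}$ we have $(1+\|G_s^{-1}\|)\,\mu_s\le e^3p\,\mu_t$, where $\|G_s^{-1}\|$ is the operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x'=(x_1,\dots,x_{r-1})$. Then
$$
H_s(x)=H_s(x')+\|x_r\|^2+2s\operatorname{Re}\ip{T_r}{x_r}.
$$
In particular the positive definite matrix $G_s(x)$ has diagonal blocks $G_s(x')$ and the identity. Fischer's inequality gives $\det G_s(x)\le\det G_s(x')$, and the claim follows.

(2) We have $H_s+H_0/p=(1+1/p)H_t$. Looking at the eigenvalues of $G_s$, we get
$$
(1+\|G_s^{-1}\|)\det G_s\le p\det(G_s+I/p)=p\,(1+1/p)^p\det G_t\le ep\det G_t .
$$
On the given set we also have $H_t\le H_s+2$.
\end{proof}

We can now state the criterion. It asks that a random point of $X$ be nearly orthogonal to the sum of the other points.

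\begin{proposition}\label{criterion}
Let $r\ge2$, $0<\ep\le1/75$ and $\theta\ge1$. Suppose that for every $t\in[0,1)$, the set of $(x_1,\dots,x_{r-1},y)$ such that
$$
\sqrt t\;|\ip{x_1+\cdots+x_{r-1}}{y}|\ \ge\ \tfrac13\,\ep\sqrt D\,\|y\|
$$
has measure at most $\theta e^{-5\ep D}$ for $\mu_t^{r-1}\times\gamma$. Then
$$
\mu^r_1(M)\ge1-\theta\,(rD/\ep)^{C_0}e^{-\ep D},
$$
where $C_0$ is an absolute constant.
\end{proposition}

\begin{proof}
Fix smooth functions $\psi,\phi:[0,\infty)\to[0,1]$ such that $\psi=1$ on $[2/3,3/2]$, $\psi=0$ outside $[1/2,2]$, $\phi=1$ on $[0,1]$, and $\phi=0$ on $[4,\infty)$. Put
$$
\chi(s,x)=\prod_{i=1}^r\psi\Big(\frac{\|x_i\|^2}{D}\Big)\,\phi\Big(\frac{s^2|\ip{T_i}{x_i}|^2}{\ep^2D^2}\Big),
\qquad F(s)=\int\chi\,d\mu_s .
$$
The function $\chi$ vanishes for $x$ outside a fixed compact subset of $M$. So $F$ is continuous on the closed interval $[0,1]$. Clearly $F(1)\le\mu_1(M)$, and \eqref{gamma} gives
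\begin{equation}\label{start}
F(0)\ge1-2re^{-D/15}.
\end{equation}

We bound $F'(s)$ for $s<1$. Let $R\subset M$ be the set where
$$
\|x_i\|^2\le2D\quad\text{and}\quad s|\ip{T_i}{x_i}|\le2\ep D\qquad\text{for all } i .
$$
Let $B_i$ be the subset of $R$ where
$$
\|x_i\|^2\notin(2D/3,\,3D/2)\quad\text{or}\quad s|\ip{T_i}{x_i}|\ge\ep D .
$$
All first derivatives of $\chi$ vanish outside $B_1\cup\cdots\cup B_r$. On $R$, the vectors $x_i$, $T_i$ and $T$ have norm at most $r\sqrt{2D}$. So on $R$ the function $\partial\chi/\partial s$, and the $H_0$-norms of the differentials of $\chi$ and $\dot H$, are bounded by a fixed power of $p/\ep$. The number $|(\nabla\chi,\nabla\dot H)_s|$ is at most $\|G_s^{-1}\|$ times the product of these two norms. Since $H_0\le2p$ on $R$, Lemmas \ref{flux} and \ref{compare}(2) give
\begin{equation}\label{deriv}
|F'(s)|\le(p/\ep)^{C_1}\sum_{i=1}^r\mu_t(B_i),\qquad t=\frac{s}{1+1/p},
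\end{equation}
with $C_1$ absolute. Note that $t\le s\le2t$.

By symmetry it suffices to estimate $\mu_t(B_r)$. On $R$ we have $2t|\ip{T_r}{x_r}|\le4\ep D$, so Lemma \ref{compare}(1) gives
$$
\mu_t(B_r)\le e^{4\ep D}\,(\mu_t^{r-1}\times\gamma)(B_r).
$$
For the product measure, the first alternative in the definition of $B_r$ has probability at most $2e^{-D/15}\le2e^{-5\ep D}$, by \eqref{gamma}. At a point of $R$ where the second alternative holds,
$$
\sqrt t\,|\ip{T_r}{x_r}|\ge\frac s2\,|\ip{T_r}{x_r}|\ge\frac{\ep D}{2}\ge\frac{\ep\sqrt D}{2\sqrt2}\,\|x_r\| .
$$
By hypothesis this has probability at most $\theta e^{-5\ep D}$. Thus $\mu_t(B_r)\le3\theta e^{-\ep D}$. Insert this in \eqref{deriv}, integrate over $s$, and use \eqref{start}.
\end{proof}

\section{Schur modules and norms of tensors}\label{schur}

Fix an integer $k\ge3$ and a real number $K\ge1$. Let $\lambda^1,\dots,\lambda^m$ be nonempty partitions whose sizes add up to $k$. Let $A_1,\dots,A_m$ be Hermitian vector spaces whose dimensions satisfy $n\le n_j\le Kn$, where $n\ge4k$. From now on
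$$
V=S_{\lambda^1}A_1\ot\cdots\ot S_{\lambda^m}A_m ,
$$
and $X\subset\BP V$ is the closed orbit of $GL(A_1)\times\cdots\times GL(A_m)$. The letter $C$ denotes positive constants depending only on $k$ and $K$.

We realize $V$ as follows. Let $E_1,\dots,E_k$ be the list in which $A_j$ is repeated $|\lambda^j|$ times, and let $E=E_1\ot\cdots\ot E_k$. Given a family $g$ of vectors $g_{j,i}\in A_j$, one for each row $i$ of each $\lambda^j$, put
$$
v(g)=\bigotimes_{j=1}^m\ \bigotimes_{h}\ g_{j,1}\wedge\cdots\wedge g_{j,h}\ \in E .
$$
Here $h$ runs over the column lengths of $\lambda^j$, with multiplicity, and a wedge is the alternating sum of $h!$ tensor products. The vectors $v(g)$ span $V$, and the nonzero ones form $\hat X$. We give $V$ the inner product induced from $E$. Since $X$ maps onto a Grassmannian of dimension at least $n-1$, and $g$ has at most $kKn$ coordinates,
$$
n\le D\le kKn .
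$$
The group $U(A_1)\times\cdots\times U(A_m)$ acts transitively on $X$. So if $y$ has distribution $\gamma$, then $[y]$ is distributed according to the invariant probability measure on $X$, and it is independent of $\|y\|$.

For a set partition $\cP$ of $\{1,\dots,k\}$ and a tensor $U\in E$, define
$$
\|U\|_\cP=\max\Big|\Big\langle U,\bigotimes_{I\in\cP}w_I\Big\rangle\Big| ,
$$
the maximum being over unit vectors $w_I\in\bigotimes_{l\in I}E_l$. We write $|\cP|$ for the number of blocks and $b(\cP)$ for the size of the largest block. If $|\cP|=1$ we get the Hermitian norm of $U$. If $|\cP|=2$ we get the operator norm of a flattening of $U$.

\begin{lemma}\label{norms}
Let $r\ge1$, $0\le s<1$, and $U=\sqrt s\,(x_1+\cdots+x_r)$. Outside a set of $\mu^r_s$-measure at most $Ce^{-D}$, the following hold:
\begin{enumerate}
\item $\|U\|^2\le Crn$,
\item $\|U\|_\cP^2\le Cn^{b(\cP)}$ for every $\cP$,
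\item $\|U\|_\cP^2\le C(r+n)$ if $\cP$ has two blocks and one of them is a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|U\|^2\le H_s$, so (1) follows from Lemma \ref{mass} and \eqref{gamma}.

For (2), recall that the unit sphere of $\BC^N$ has a $\delta$-net with at most $(1+2/\delta)^{2N}$ points. Restricting each $w_I$ to a $1/(2k)$-net decreases the maximum defining $\|U\|_\cP$ by a factor of at most two. This leaves at most $\exp(Cn^{b(\cP)})$ unit tensors $w$. For each of them, $\ell(x)=\ip{U}{w}$ satisfies $|\ell|^2\le H_s$. So $\mu_s(|\ell|^2\ge z)\le2e^{-z/2}$ by Corollary \ref{moments}(1). Take $z$ to be a large multiple of $n^{b(\cP)}$ and add up these probabilities.

For (3), let the singleton be $\{l\}$, with $E_l=A_j$. Fix a unit vector $a\in A_j$. Let $Z$ be the action on $E$ of the orthogonal projection onto $\BC a$, viewed as an element of the Lie algebra $\mathfrak{gl}(A_j)$. Thus $Z$ is a sum of orthogonal projections, one for each factor $A_j$ of $E$. It preserves $V$ and satisfies the hypothesis of Corollary \ref{moments}(2). If $U(a)$ denotes the Hermitian contraction of $U$ with $a$ in the $l$-th factor, then
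$$
\|U(a)\|^2\le\ip{ZU}{U}\le Q_s .
$$

By Corollary \ref{moments}(2), the moments of $Q_s$ may be computed at $s=0$. There it is a sum of $r$ independent copies of $\ip{Zy}{y}$, with $y$ distributed according to $\gamma$. Write $[y]$ as the translate of the highest weight line by a Haar distributed element of the product of unitary groups. Let $u_1,u_2,\dots$ be the columns of the $j$-th component of this element. Then
$$
\ip{Zy}{y}=\|y\|^2\sum_i\lambda^j_i\,|\ip{a}{u_i}|^2 .
$$
Each $u_i$ is uniform on the unit sphere of $A_j$, and $|\lambda^j|\le k$. By Minkowski's inequality,
$$
\int\ip{Zy}{y}^q\,d\gamma\le k^q\,q!\,\frac{D(D+1)\cdots(D+q-1)}{n_j(n_j+1)\cdots(n_j+q-1)}\le q!\,(k^2K)^q .
$$
It follows that $\int\exp\big(Q_s/(2k^2K)\big)\,d\mu_s\le2^r$, and hence
$$
\mu_s\big(\|U(a)\|^2\ge z\big)\le2^r\exp\big(-z/(2k^2K)\big).
$$
Finally $\|U\|_\cP=\max_a\|U(a)\|$ is at most twice the maximum over a $1/2$-net, which has at most $5^{2Kn}$ points. Take $z$ to be a large multiple of $r+n$.
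\end{proof}

These norms control the pairing of $U$ with a random point of $X$. The tool is the following theorem of Lata\l a.

\begin{theorem}[\cite{Latala}, Theorem 1]\label{latala}
Let $U\in E$, and let $z_l\in E_l$, $1\le l\le k$, be independent standard Gaussian vectors. For every real $q\ge2$,
$$
\big(\BE\,|\ip{z_1\ot\cdots\ot z_k}{U}|^q\big)^{1/q}\le C\sum_\cP q^{|\cP|/2}\,\|U\|_\cP ,
$$
with $C$ depending only on $k$.
\end{theorem}

In \cite{Latala} the tensor and the vectors are real. The complex statement follows by separating the real and imaginary parts of $U$ and of each $z_l$. This gives $2^{k+1}$ real forms, whose norms are bounded by those of $U$. Our complex Gaussian coordinates are normalized to have mean square one.

\begin{corollary}\label{tail}
Let $U\in E$ and $2\le q\le n/20$. For $y$ outside a set of $\gamma$-measure at most $(k+1)e^{-q}$,
$$
|\ip{U}{y}|\le C\,\|y\|\,n^{-k/2}\sum_\cP q^{|\cP|/2}\,\|U\|_\cP .
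$$
\end{corollary}

\begin{proof}
The inequality only depends on $[y]$. So we may take $y=v(g)$, where the $g_{j,i}$ are independent standard Gaussian vectors.

The squared distance from $g_{j,i}$ to the span of $g_{j,1},\dots,g_{j,i-1}$ has distribution $\Gamma(n_j-i+1)$, and $n_j-i+1\ge3n/4$. By \eqref{gamma}, with probability at least $1-ke^{-n/20}$ all these squared distances are at least $n/2$. In that case $\|v(g)\|^2\ge(n/2)^k$.

Next, $\ip{v(g)}{U}$ is a signed sum of at most $k!$ terms $\ip{g_{\alpha_1}\ot\cdots\ot g_{\alpha_k}}{U}$, in which the indices $\alpha_l$ may repeat. Consider one such term, and let $m_\alpha$ be the number of occurrences of $\alpha$ in it. With $z_l$ as in Theorem \ref{latala}, we may realize the vectors that occur as $g_\alpha=m_\alpha^{-1/2}\sum_{\alpha_l=\alpha}z_l$. Then $z_l=m_{\alpha_l}^{-1/2}g_{\alpha_l}+w_l$, where $w=(w_1,\dots,w_k)$ is independent of $g$ and has the same distribution as $e^{i\vartheta}w$ for every real $\vartheta$. A holomorphic polynomial in $w$ therefore has mean equal to its constant term. So
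$$
\ip{g_{\alpha_1}\ot\cdots\ot g_{\alpha_k}}{U}=\prod_{l=1}^k m_{\alpha_l}^{1/2}\cdot\BE\big(\ip{z_1\ot\cdots\ot z_k}{U}\,\big|\,g\big).
$$
Conditional expectation does not increase $L^q$ norms. Hence $\ip{v(g)}{U}$ satisfies the bound of Theorem \ref{latala}, with a larger constant. By Markov's inequality, its modulus exceeds $e$ times that bound with probability at most $e^{-q}$.
\end{proof}

\begin{proposition}\label{nolose}
There exist $\ep>0$ and $n_0$, depending only on $k$ and $K$, such that for $n\ge n_0$ and $1\le r\le\ep^2n^{k-1}$,
$$
\mu_1^r(M)\ge1-e^{-\ep n/2}.
$$
\end{proposition}

\begin{proof}
The case $r=1$ is trivial. For $r\ge2$ we verify the hypothesis of Proposition \ref{criterion}. Let $\ep\le1/(100kK)$ and $q=5\ep D$. Then $q\le C\ep n$ and $q\le n/20$, and $q\ge2$ for $n$ large. The constants $C$ below do not depend on $\ep$.

Fix $t\in[0,1)$ and put $U=\sqrt t\,(x_1+\cdots+x_{r-1})$. Apply Lemma \ref{norms} to $U$, and then Corollary \ref{tail} to the independent vector $y$. Outside a set of measure $Ce^{-5\ep D}$ for $\mu_t^{r-1}\times\gamma$, the ratio $|\ip{U}{y}|/\|y\|$ is at most $C$ times the sum of the numbers
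$$
N_\cP=n^{-k/2}(\ep n)^{|\cP|/2}\|U\|_\cP ,
$$
and these are bounded as follows.
\begin{itemize}
\item If $|\cP|=1$, then $\|U\|_\cP\le C\ep n^{k/2}$ by part (1). So $N_\cP\le C\ep^{3/2}\sqrt n$.
\item If $|\cP|=2$ and one block is a singleton, then $\|U\|_\cP\le C(\ep n^{(k-1)/2}+\sqrt n)$ by part (3). Since $k\ge3$, we get $N_\cP\le C(\ep^2\sqrt n+\ep)$.
\item If $|\cP|=2$ and neither block is a singleton, then $b(\cP)\le k-2$. Part (2) gives $N_\cP\le C\ep$.
\item If $|\cP|\ge3$, then $b(\cP)\le k-|\cP|+1$. Part (2) gives $N_\cP\le C\ep^{|\cP|/2}\sqrt n\le C\ep^{3/2}\sqrt n$.
\end{itemize}
Altogether
$$
|\ip{U}{y}|\le C\,(\sqrt\ep+n^{-1/2})\,\ep\sqrt n\,\|y\| .
$$
Choose first $\ep$ small and then $n_0$ large, so that $C(\sqrt\ep+n_0^{-1/2})<1/3$. Since $n\le D$, the hypothesis of Proposition \ref{criterion} holds with $\theta$ depending only on $k$ and $K$. With $\ep$ now fixed, $\theta(rD/\ep)^{C_0}$ is bounded by a polynomial in $n$, while $e^{-\ep D}\le e^{-\ep n}$. The claim follows after increasing $n_0$.
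\end{proof}

\section{The degree formula}\label{formula}

\begin{theorem}\label{main}
For every $k\ge3$ and $K\ge1$ there exist $c>0$ and $n_0$ with the following property. Let $\lambda^1,\dots,\lambda^m$ be nonempty partitions whose sizes add up to $k$. Let $n\ge n_0$ and $n\le\dim A_j\le Kn$ for all $j$. Let
$$
X\subset\BP(S_{\lambda^1}A_1\ot\cdots\ot S_{\lambda^m}A_m)
$$
be the closed orbit of $GL(A_1)\times\cdots\times GL(A_m)$. Then for $1\le r\le cn^{k-1}$, the variety $\s_r(X)$ has dimension $r(\dim X+1)-1$, and
$$
(1-e^{-cn})\,\frac{(\deg X)^r}{r!}\ \le\ \deg\s_r(X)\ \le\ \frac{(\deg X)^r}{r!}.
$$
\end{theorem}

Since $\dim V/D\le K^kn^{k-1}$, the theorem applies to a fixed positive proportion of the ranks $r\le\dim V/D$.

\begin{proof}
Take $\ep$ and $n_0$ from Proposition \ref{nolose}, and let $c=\ep^2/2$. Then $r+1\le\ep^2n^{k-1}$, so that proposition applies to both $r$ and $r+1$. By Lemma \ref{mass}, $\s_r(X)$ and $\s_{r+1}(X)$ have dimensions $rD-1$ and $(r+1)D-1$. In particular $X$ is not a linear space. It is smooth and spans $\BP V$, so Theorem \ref{ident} applies.

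Thus a general point of the cone over $\s_r(X)$ determines the set $\{[x_1],\dots,[x_r]\}$. These $r$ points are linearly independent, so the vectors $x_i$ are determined up to order. This means that $\nu_r=r!$. Lemma \ref{mass} and Proposition \ref{nolose} now give
$$
1-e^{-\ep n/2}\ \le\ \frac{r!\,\deg\s_r(X)}{d^r}\ \le\ 1 ,
$$
and $c\le\ep/2$.
\end{proof}

\begin{remark}
For $r\ge2$ the relative error cannot be smaller than exponential in $n$. The center of the projection from the ruled join to $\s_2(X)$ meets the join, so $2\deg\s_2(X)\le d^2-1$. The sum of $r$ vectors can be formed by adding the first two and then the others, and a projection does not increase degrees. Hence $r!\deg\s_r(X)\le(1-d^{-2})\,d^r$. Finally $d\le k^D\le e^{Cn}$, because $X$ is parametrized by forms of degree $k$.
\end{remark}

\medskip\noindent{\bf Question}. {\it For fixed $\delta>0$, does the asymptotic formula $\deg\s_r(X)\sim d^r/r!$ hold for all $r\le(1-\delta)\dim V/D$?}

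\medskip

Our proof does not reach this range. In Lemma \ref{compare}(1) we discard the angles between the tangent space at $x_r$ and the span of the other tangent spaces, and this is only affordable when $rD/\dim V$ is small.

\section{Degrees of $\s_r(X)$ in the classical cases}\label{cases}

In the first three cases below, the symbol $\sim$ means that the ratio of the two sides lies between $1-e^{-cn}$ and $1$ for $n$ large.

\subsection{Case of $X=Seg(\BP^{n_1-1}\times\cdots\times\BP^{n_k-1})$}
All the partitions are equal to $(1)$. For $n\le n_j\le Kn$ and $r\le cn^{k-1}$, the variety of tensors of border rank at most $r$ satisfies
$$
\deg\s_r(X)\sim\frac1{r!}\left(\frac{(n_1+\cdots+n_k-k)!}{(n_1-1)!\cdots(n_k-1)!}\right)^{r}.
$$
For $n\times n\times n$ tensors this gives $\log\deg\s_r(X)=3nr\log3+O(r\log n)$ for $r\le cn^2$. The range includes the variety of tensors of minimal border rank:
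$$
\deg\s_n\big(Seg(\BP^{n-1}\times\BP^{n-1}\times\BP^{n-1})\big)\sim\frac1{n!}\left(\frac{(3n-3)!}{(n-1)!^{\,3}}\right)^{n}.
$$

\subsection{Case of $X=v_k(\BP^{n-1})$}
There is a single partition $(k)$. For $r\le cn^{k-1}$, the variety of forms of degree $k$ in $n$ variables with border Waring rank at most $r$ satisfies
$$
\deg\s_r(X)\sim\frac{k^{r(n-1)}}{r!}.
$$

\subsection{Case of $X=G(k,n)$}
There is a single partition $(1^k)$. By Schubert's formula for the degree of the Grassmannian, for $r\le cn^{k-1}$,
$$
\deg\s_r(X)\sim\frac1{r!}\left(\big(k(n-k)\big)!\,\prod_{i=0}^{k-1}\frac{i!}{(n-k+i)!}\right)^{r}.
$$

\subsection{Case of matrices and of binary forms}
These cases show the role of the hypotheses. For $k=2$ the theorem fails, since already $\s_2(X)$ has dimension less than $2D-1$. The proof breaks down at the second of the four estimates in Proposition \ref{nolose}.

One cannot fix $n$ and let $k$ grow either. For the rational normal curve $X=v_k(\BP^1)$ and $2r\le k$, the degree of $\s_r(X)$ is $\binom{k-r+1}{r}$. Its ratio to $k^r/r!$ tends to zero as soon as $r/\sqrt k$ tends to infinity.

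\end{document}
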